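\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=1.0in, includefoot]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
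\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem*{mainthm}{Main theorem}

\begin{document}

\title[A short proof of the rationality of algebraic monodromy groups]
{A short proof of the rationality of algebraic monodromy groups of compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_\bullet$ be a pure semisimple $E$-compatible system on a smooth variety over a finite field.
Hui proved that the identity components of its algebraic monodromy groups have a common $E$-form,
and that so do their tautological representations when these are absolutely irreducible.
We give a short proof that starts from Lafforgue's theorem for curves and Weil II.
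It avoids Frobenius tori, de Jong's conjecture, saturation, and abelianized Galois cohomology.
The new step is an integrality and positivity argument for Frobenius traces,
which implies that almost all of the monodromy groups are quasi-split.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Mumford-Tate question}
For an abelian variety over a number field, the Mumford-Tate conjecture predicts that one reductive $\Q$-group,
defined by Hodge theory, yields the identity components of all the $\ell$-adic monodromy groups by base change.
In characteristic $p$ there is no Hodge theory to supply such a group,
and one asks whether compatibility alone forces it to exist.

Fix a number field $E\subset\C$ with algebraic closure $\overline E\subset\C$, and put $\Gamma=\Gal(\overline E/E)$.
For every place $v$ of $E$ fix an $E$-embedding $\overline E\subset\overline E_v$,
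so that $\Gamma_v=\Gal(\overline E_v/E_v)$ is a subgroup of $\Gamma$.
Let $X$ be a smooth geometrically connected variety over a finite field $\F_q$ of characteristic $p$,
and let $\cP$ be the set of finite places of $E$ prime to $p$.
Each $x\in X(\F_{q^m})$ has a geometric Frobenius $\Fr_x\in\pi_1(X)$, defined up to conjugacy. We consider a family
$$\rho_\bullet=\{\rho_\lambda:\pi_1(X)\to\GL(V_\lambda)\}_{\lambda\in\cP}$$
of continuous semisimple representations on $n$-dimensional $E_\lambda$-vector spaces.
It is assumed to be \emph{$E$-compatible} and \emph{pure of weight} $w\in\Z$.
This means that for $x\in X(\F_{q^m})$ the characteristic polynomial of $\rho_\lambda(\Fr_x)$ lies in $E[T]$,
does not depend on $\lambda$, and has roots of absolute value $q^{mw/2}$ in every complex embedding.
The \emph{algebraic monodromy group} $\bG_\lambda\subset\GL_{V_\lambda}$ is the Zariski closure of the image of $\rho_\lambda$.

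The study of the dependence of $\bG_\lambda$ on $\lambda$ goes back to Serre \cite{Se81} and Larsen-Pink \cite{LP90,LP92}.
Two later results are relevant here.

\begin{quoted}[Chin \cite{Ch04}]\label{Chin}
There are a finite extension $F/E$ and a split reductive subgroup of $\GL_{n,F}$
that becomes conjugate to $\bG_\lambda^\circ$ over each completion of $F$ above each $\lambda\in\cP$.
\end{quoted}

\begin{quoted}[B\"ockle-Gajda-Petersen {\cite[Cor. 7.9]{BGP19}}]\label{BGP}
The group $\bG_\lambda^\circ$ is quasi-split for almost all $\lambda$.
\end{quoted}

Theorem \ref{Chin} combines Lafforgue's work \cite{La02} with Serre's Frobenius tori.
Theorem \ref{BGP} relies on Theorem \ref{Chin}, on de Jong's conjecture as proved by Gaitsgory \cite{Ga07},
on congruences between cusp forms, and on the theory of saturated subgroups.
For $\Q$-compatible systems of cohomological origin it also follows from \cite{CHT17}.

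\subsection{The results of the paper}
Our purpose is a simpler proof of the following theorem.

\begin{thm}[Hui {\cite[Thm. 1.1]{Hu25}}]\label{thm1}
Let $\rho_\bullet$ be as above.
\begin{enumerate}[(i)]
\item Some connected reductive $E$-group $\bG$ satisfies $\bG\times_E E_\lambda\cong\bG_\lambda^\circ$ for every $\lambda\in\cP$.
\item Suppose that $\bG_\lambda^\circ$ acts absolutely irreducibly on $V_\lambda$ for one $\lambda$.
Then $\bG$ can be taken inside $\GL_{n,E}$ in such a way that
$(\bG\hookrightarrow\GL_{n,E})\times_E E_\lambda\cong(\bG_\lambda^\circ\hookrightarrow\GL_{V_\lambda})$ for every $\lambda\in\cP$.
\end{enumerate}
\end{thm}

The proof in \cite{Hu25} starts from Theorem \ref{BGP} and a version of Theorem \ref{Chin} rigidified along a Frobenius torus.
It develops the Galois cohomology of chains $\bT\subset\bG\subset\GL_n$
and concludes with the local-global exact sequence for reductive groups \cite{Bo98}.
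We use none of these. Our deep inputs are Lafforgue's theorem for curves and Weil II \cite{De80}, both of which also underlie the earlier proof.
The rest is class field theory and classical structure theory of reductive groups. There are three steps.

\subsubsection{The root datum}
Frobenius traces identify the character rings of all the $\bG_\lambda^\circ$ with one ring of $\overline E$-valued functions.
The group $\Gamma$ acts on the values of these functions, and hence on a common based root datum (Proposition \ref{datum}).
This point of view is Drinfeld's \cite{Dr18}, following Chin \cite{Ch04} and Kazhdan-Larsen-Varshavsky \cite{KLV14}.

\subsubsection{Quasi-splitness}
The main saving is here. Suppose that a simple factor of the adjoint representation becomes reducible modulo infinitely many $\lambda$.
The traces of the pieces then assemble into complex-valued functions.
Their inner products are integers by the trace formula, and equidistribution leaves no room for such integers (Proposition \ref{residual}).
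A comparison of two lattices then gives quasi-splitness (Lemma \ref{local}).

Residual irreducibility was first proved by Drinfeld \cite{Dr18} by automorphic methods; see also \cite{BGP19}.
It can be obtained as well from Cadoret's Weil II for ultraproduct coefficients \cite{Ca}.
We borrow the use of ultraproducts from that work, but need no theory of weights for them.
Our positivity argument is in the spirit of the Hadamard-de la Vall\'ee Poussin method of \cite[\S2]{De80}.

\subsubsection{The inner twist}
As in \cite{Hu25}, the group $\bG$ is an inner twist of a quasi-split group, and a place above $p$ absorbs the obstruction.
We construct the twist inside one maximal torus, so that duality for tori suffices.

\subsection{The structure of the paper}
Section 2 is algebraic and carries out the third step.
It also recovers \cite[Main theorem I]{Hu25}, so a reader who grants the arithmetic inputs of that paper may stop there.
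Section 3 carries out the first two steps and proves Theorem \ref{thm1}.
Letters label results taken from the literature.
References to \cite{Hu25} follow its arXiv version.

\section{Main theorem}

\subsection{Statement}\label{statement}
Let $\bH$ be a connected reductive group over a field $F$ of characteristic zero.
Write $\Psi(\bH)$ for the based root datum of $\bH\times_F\overline F$, with its natural continuous action of $\Gal(\overline F/F)$.
We use the following standard facts (see \cite[Ch. 16]{Sp98}).
\begin{itemize}
\item An isomorphism $\Psi(\bH)\cong\Psi(\bH')$ is induced by an $\overline F$-isomorphism of groups, unique up to inner automorphisms.
\item If this isomorphism is Galois equivariant and both groups are quasi-split, it is induced by an $F$-isomorphism.
Every based root datum with continuous Galois action comes from a quasi-split group.
\item An element $\sigma\in\Gal(\overline F/F)$ carries the irreducible $\overline F$-representation of highest weight $\mu$ to that of highest weight $\sigma\mu$.
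\end{itemize}

\begin{mainthm}
Let $\Psi$ be a based root datum with a continuous action of $\Gamma$.
For each $\lambda\in\cP$ let $\bG_\lambda$ be a connected reductive $E_\lambda$-group. Assume:
\begin{enumerate}[(a)]
\item (Common root datum) Each $\Psi(\bG_\lambda)$ is identified with $\Psi$, equivariantly for $\Gamma_\lambda$.
\item (Quasi-split) Almost all $\bG_\lambda$ are quasi-split.
\end{enumerate}
Then we have the following.
\begin{enumerate}[(i)]
\item The groups $\bG_\lambda$ have a common $E$-form $\bG$.
\item Suppose that each $\bG_\lambda$ has a faithful absolutely irreducible representation $j_\lambda:\bG_\lambda\hookrightarrow\GL_{n,E_\lambda}$,
and that all the $j_\lambda$ have the same highest weight $\mu$, which is fixed by $\Gamma$.
Then the $j_\lambda$ have a common $E$-form $\bG\hookrightarrow\GL_{n,E}$.
\end{enumerate}
\end{mainthm}

\subsection{Local-global aspects}
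We need three classical facts about tori.

\begin{quoted}\label{tori}~
\begin{enumerate}[(i)]
\item \cite[Thms. 1.8, 11.1]{St65} If $\bH$ is quasi-split semisimple over a field $F$ of characteristic zero,
every class in $H^1(F,\bH)$ comes from $H^1(F,\bT)$ for some maximal $F$-torus $\bT$.
\item \cite[Thm. 6.21]{PR94} A semisimple group over a $p$-adic field has an anisotropic maximal torus.
\item (Tate-Nakayama \cite{Ta66}, \cite[\S6.3]{PR94}) Let $\bT$ be an $E$-torus with cocharacter lattice $Y$.
There are homomorphisms from $H^1(E_v,\bT)$ to the torsion subgroup of the coinvariants $Y_{\Gamma_v}$, bijective for finite $v$, with the following property.
An element of $\bigoplus_v H^1(E_v,\bT)$ comes from $H^1(E,\bT)$ if and only if the images of its components in $Y_\Gamma$ have sum zero.
\end{enumerate}
\end{quoted}

The next statement is a case of a theorem of Borel and Harder \cite[Thm. 1.7]{BH78}.
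We prove it by approximating maximal tori, a technique of Harder and Kneser.

\begin{prop}\label{localization}
Let $\bH$ be a quasi-split semisimple $E$-group and $v_0$ a finite place.
Given classes $c_v\in H^1(E_v,\bH)$ for $v\neq v_0$, almost all trivial,
some $c\in H^1(E,\bH)$ localizes to $c_v$ for every $v\ne v_0$.
\end{prop}

\begin{proof}
Let $S$ be the set of $v\neq v_0$ with $c_v$ non-trivial.
For $v\in S$ choose a maximal torus $\bT_v$ over $E_v$ from which $c_v$ comes,
and choose an anisotropic maximal torus $\bT_{v_0}$ over $E_{v_0}$.
The $\bH(E_v)$-conjugates of the regular elements of $\Lie\bT_v$ form an open subset of $(\Lie\bH)\otimes E_v$,
because the conjugation map is a submersion at such elements.
By weak approximation, some element of the $E$-vector space $\Lie\bH$ lies in this subset for every $v\in S\cup\{v_0\}$.
Its connected centralizer is a maximal $E$-torus $\bT$ that is $\bH(E_v)$-conjugate to $\bT_v$ for these $v$.

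Thus $c_v$ comes from some $t_v\in H^1(E_v,\bT)$ for all $v\ne v_0$, with $t_v=0$ outside $S$.
Since $\bT$ is anisotropic at $v_0$, the group $Y_{\Gamma_{v_0}}$ is finite.
Hence $H^1(E_{v_0},\bT)\cong Y_{\Gamma_{v_0}}$ maps onto $Y_\Gamma$,
and we can choose $t_{v_0}$ so that the sum in Theorem \ref{tori}(iii) vanishes.
The resulting class in $H^1(E,\bT)$ maps to the required $c$.
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Proof of (i)}
Let $\bG^*$ be the quasi-split $E$-group with $\Psi(\bG^*)=\Psi$, and let $\bH$ be its adjoint group.
For $\lambda\in\cP$ choose an $\overline E_\lambda$-isomorphism $\phi_\lambda$ from $\bG^*$ to $\bG_\lambda$ inducing the identification in (a).
When $\bG_\lambda$ is quasi-split, choose it over $E_\lambda$.
By equivariance, the cocycle $c_\lambda(\sigma)=\phi_\lambda^{-1}\circ{}^\sigma\phi_\lambda$ takes values in $\bH(\overline E_\lambda)$.
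By (b) it is trivial for almost all $\lambda$.

Fix a place $v_0$ above $p$, and put $c_v=1$ for $v\notin\cP\cup\{v_0\}$.
Let $c$ be a cocycle given by Proposition \ref{localization}, and let $\bG$ be the twist of $\bG^*$ by $c$.
For $\lambda\in\cP$, the restriction of $c$ to $\Gamma_\lambda$ is cohomologous to $c_\lambda$.
So $\phi_\lambda$, composed with an inner automorphism, is an $E_\lambda$-isomorphism $\bG\times_E E_\lambda\cong\bG_\lambda$.
Note that it induces the identity on $\Psi$.\qed

\subsubsection{Proof of (ii)}
As $\mu$ is fixed by $\Gamma$, it is an $E$-rational character of a Borel subgroup of $\bG^*$.
The Borel-Weil construction therefore gives an absolutely irreducible $E$-representation $r^*:\bG^*\to\GL_{n,E}$ of highest weight $\mu$.
The center acts by scalars, so $r^*$ induces a homomorphism $\bH\to\PGL_{n,E}=\Aut(M_n)$.
Twisting $\bG^*$ and $M_n$ by $c$, we obtain a central simple $E$-algebra $A$ of degree $n$
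and an $E$-homomorphism $r:\bG\to A^\times$ that becomes $r^*$ over $\overline E$. (This is the algebra of Tits \cite{Ti71}.)

If $v\notin\cP\cup\{v_0\}$, then $A$ splits at $v$ because $c_v=1$.
If $\lambda\in\cP$, identify $\bG\times_E E_\lambda$ with $\bG_\lambda$ as above.
Then $r$ and $j_\lambda$ have the same highest weight, so there is an isomorphism of algebras
$$u_\lambda:A\otimes_E\overline E_\lambda\to M_n(\overline E_\lambda)\qquad\text{with}\qquad u_\lambda\circ r=j_\lambda.$$
By Burnside's theorem the image of $r$ spans $A\otimes_E\overline E_\lambda$.
Hence $u_\lambda$ is unique, and so it is defined over $E_\lambda$.

Thus $A$ splits at all places except possibly $v_0$.
A central simple $E$-algebra of given degree is determined by its local invariants, and these have sum zero. Therefore $A\cong M_n(E)$.
By the Skolem-Noether theorem, $u_\lambda$ is now conjugation by an element of $\GL_n(E_\lambda)$.
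So $r:\bG\to\GL_{n,E}$ is a common $E$-form of the $j_\lambda$, and in particular it is faithful.\qed

\subsection{The rigidity condition}
We deduce \cite[Main theorem I]{Hu25}; this is not needed below.
Its condition (d) is our (b). Its conditions (a)--(c) provide a torus $\bT\subset\GL_{n,E}$ that is maximal in every $\bG_\lambda\subset\GL_{n,E_\lambda}$.
They also provide one root datum on the character lattice of $\bT$ that is the root datum of $\bG_\lambda$ at every place of $\overline E$ above every $\lambda\in\cP$.
This datum is stable under the decomposition groups of those places, and hence under $\Gamma$ by the Chebotarev density theorem.

Fix a base, and compose each $\sigma\in\Gamma$ with the Weyl element that restores the base.
This gives a based root datum with $\Gamma$-action satisfying our (a).
The weights of $\bT$ on $\overline E^n$ are stable under $\Gamma$ and under the Weyl group.
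So in the irreducible case the highest weight is fixed by $\Gamma$, and both parts of the main theorem apply.

\section{Rationality of algebraic monodromy groups}

We return to $\rho_\bullet$ and fix one place $\lambda_0\in\cP$.
Write $\pi_1^{\geo}(X)=\pi_1(X_{\overline\F_q})$.
Representations of $\pi_1(X)$ are viewed as lisse sheaves, and $H^i_c$ is taken over $X_{\overline\F_q}$.
The \emph{trace function} of a representation is the function $x\mapsto\tr(\Fr_x)$ on $\cX=\coprod_{m\geq1}X(\F_{q^m})$.

\subsection{Reduction to curves}
This step is standard; compare \cite[\S3.3]{BGP19}.

\begin{lemma}\label{curve}
It suffices to prove Theorem \ref{thm1} when $X$ is an affine curve and $\bG_{\lambda_0}$ is connected.
\end{lemma}

\begin{proof}
The subgroups $\bG_\lambda^\circ\subset\GL_{V_\lambda}$ do not change if we pass to a dense open subset of $X$,
or to a connected finite \'etale cover viewed over its field of constants.
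If $X$ is a point, we may pull back to the affine line. So assume that $X$ is affine of positive dimension.

The compact $\ell$-adic Lie group $K=\rho_{\lambda_0}(\pi_1^{\geo}(X))$ has a finite quotient onto which no proper closed subgroup surjects \cite[\S10.6]{Se89}.
This quotient defines a connected cover of $X_{\overline\F_q}$.
By Bertini's theorem \cite[Thm. 6.3]{Jo83}, a general one-dimensional linear section $C$ of $X_{\overline\F_q}$ is smooth and has connected preimage in the cover.
Then $\pi_1^{\geo}(C)$ surjects onto $K$. Enlarge $\F_q$ so that $C$ is defined over it.

Let $Z$ be $X$ or $C$, and let $U_\lambda=V_\lambda^{\otimes a}\otimes(V_\lambda^\vee)^{\otimes b}$.
By purity, $U_\lambda$ is semisimple under $\pi_1^{\geo}(Z)$ \cite[3.4.1(iii)]{De80}.
Its top compactly supported cohomology on $Z$ is a Tate twist of its coinvariants, and the lower cohomology has smaller weights \cite[3.3.4]{De80}.
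So the dimension of the $\pi_1^{\geo}(Z)$-invariants is the number of reciprocal poles of weight $(a-b)w+2\dim Z$ of the $L$-function of $U_\lambda$ on $Z$.
This number does not depend on $\lambda$.

The dimensions for $X$ and $C$ agree at $\lambda_0$, hence at every $\lambda$.
A reductive subgroup of $\GL_{V_\lambda}$ is determined by its tensor invariants \cite[Prop. 3.1]{De82},
so the images of $\pi_1^{\geo}(C)$ and $\pi_1^{\geo}(X)$ have the same Zariski closure.
Since $\pi_1(X)$ is generated by $\pi_1^{\geo}(X)$ and the image of $\pi_1(C)$, the latter is Zariski dense in every $\bG_\lambda$.
Replace $X$ by $C$, and then by the cover defined by $\rho_{\lambda_0}^{-1}(\bG_{\lambda_0}^\circ)$.
\end{proof}

From now on $X$ is an affine curve and $\bG_{\lambda_0}$ is connected.

\subsection{The common root datum}
For a prime $\ell\neq p$ and an embedding $\iota:\overline E\to\overline\Q_\ell$, consider the irreducible $\overline\Q_\ell$-representations of $\pi_1(X)$
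whose Frobenius eigenvalues are algebraic numbers and are units at all finite places prime to $p$.
Let $\cI_\iota$ be the set of their trace functions, regarded as $\overline E$-valued by means of $\iota$.

\begin{quoted}[Lafforgue {\cite[Thm. VII.6]{La02}}]\label{Lafforgue}
The set $\cI=\cI_\iota$ does not depend on $(\ell,\iota)$.
\end{quoted}

Lafforgue states this for representations whose determinant has finite order.
Every representation under consideration is the twist of such a one by a character $a^{\deg}$ \cite[1.3.4]{De80}.
Here $a$ is an algebraic number that is a unit away from $p$, so the twist makes sense for every $(\ell,\iota)$.
Comparing $\iota$ with $\iota\circ\sigma$ shows that $\cI$ is stable under the action of $\sigma\in\Gamma$ on values.
Since Frobenius elements are dense in $\pi_1(X)$, the set $\cI$ is linearly independent.

Let $\Psi$ be a based root datum with character lattice $\X$, roots $\Phi$ and Weyl group $W$.
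The character ring $R(\Psi)=\Z[\X]^W$ has as a basis the irreducible characters $\chi_\mu$.
It carries the Adams operations $\psi^k$, given by $e^\nu\mapsto e^{k\nu}$.
The next lemma is a weak form of \cite[Thm. 1.2]{KLV14}, which does not assume compatibility with the $\psi^k$.
That assumption allows a quick proof. The use of the Weyl product to recover roots goes back to \cite{LP90}.

\begin{lemma}\label{reconstruct}
Let $\theta:R(\Psi)\to R(\Psi')$ be a ring isomorphism that commutes with all $\psi^k$ and matches the irreducible characters.
Then $\theta$ is induced by a unique isomorphism $\Psi\to\Psi'$.
\end{lemma}

\begin{proof}
An isomorphism $u$ sends $\chi_\mu$ to $\chi_{u\mu}$, and the dominant weights generate $\X$. This gives uniqueness.

Choose an injective homomorphism $t':\X'\to\C^\times$ and extend it to $\Z[\X']$.
As $\Z[\X]$ is integral over $R(\Psi)$, the ring homomorphism $t'\circ\theta$ extends to $t:\Z[\X]\to\C$.
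For an irreducible character $\chi$ we have $t(\psi^k\chi)=t'(\psi^k\theta\chi)$ for all $k\geq1$.
These are power sums, so the values of $t$ on the weights of $\chi$ and of $t'$ on the weights of $\theta\chi$ form the same multiset.
Every lattice element is a weight of some irreducible character.
Hence $t(\X)=t'(\X')$, and $u=t'^{-1}\circ t$ is a surjection $\X\to\X'$ inducing $\theta$.
Both lattices have rank equal to the Krull dimension of $R(\Psi)\otimes\Q$, so $u$ is bijective.

Identify $\X$ with $\X'$ by $u$. Then $W$ and $W'$ have the same invariants in $\Z[\X]$, so $W=W'$ by Galois theory.
Put $D=\prod_{\alpha\in\Phi}(1-e^\alpha)\in R(\Psi)$.
By Weyl's integration formula, the constant term of $D\chi_\mu$ is $|W|$ if $\mu=0$ and is zero otherwise.
This determines $D$, because the constant term of $h\overline h$ is positive for $0\neq h\in R(\Psi)$, where $\overline{e^\nu}=e^{-\nu}$.
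So $D=D'$.

Let $\nu\in\X$ be primitive, and let $m$ be the number of $\zeta\in\C^\times$ such that $e^\nu-\zeta$ divides $D$ in $\C[\X]$.
If $m>0$, the roots on the line through $\nu$ are $\pm m\nu$; if $m=0$, there are none. Thus $\Phi=\Phi'$.
The coroot of $\alpha$ is determined by the unique reflection in $W$ that negates $\alpha$.
So $u$ is an isomorphism of root data, and after composition with an element of $W$ it preserves the bases.
\end{proof}

Write $\fg_\lambda$ for the Lie algebra of the adjoint group of $\bG_\lambda^\circ$, with its action of $\pi_1(X)$.

\begin{prop}\label{datum}
All the $\bG_\lambda$ are connected, and they satisfy condition (a) of the main theorem for some $\Psi$.
The character of $V_\lambda$ is a $\Gamma$-fixed element of $R(\Psi)$ independent of $\lambda$.
The trace function of $\fg_\lambda$ is independent of $\lambda$.
\end{prop}

\begin{proof}
The irreducible $\overline E_\lambda$-representations of $\bG_\lambda$ are the constituents of the representations $V_\lambda^{\otimes a}\otimes(V_\lambda^\vee)^{\otimes b}$.
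By Zariski density they remain irreducible and distinct on $\pi_1(X)$.
Their Frobenius eigenvalues are monomials in those of $\rho_\bullet$, which are units at all places prime to $p$ because each $\rho_\lambda$ has compact image.
Their trace functions therefore form a subset $I\subset\cI$.
It consists of the elements of $\cI$ that occur in the expansion of the trace function of some $V_\lambda^{\otimes a}\otimes(V_\lambda^\vee)^{\otimes b}$.
These last functions are $E$-valued and independent of $\lambda$.
Hence $I$ is independent of $\lambda$, and $\Gamma$ permutes it with finite orbits.
The stabilizers are closed of finite index, hence open.

By density, a trace function in $I$ takes finitely many values exactly when $\bG_\lambda^\circ$ acts trivially on the corresponding representation.
So $I$ detects connectedness, and every $\bG_\lambda$ is connected because $\bG_{\lambda_0}$ is.

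Taking trace functions now gives ring isomorphisms $R(\Psi(\bG_\lambda))\cong\Z I$ that carry the irreducible characters to $I$.
Under them, $\psi^k$ becomes pullback along the inclusions $X(\F_{q^m})\subset X(\F_{q^{km}})$.
This operation does not depend on $\lambda$ and commutes with $\Gamma$.
By Lemma \ref{reconstruct}, the $\Psi(\bG_\lambda)$ are thereby identified with one based root datum $\Psi$, and $\Gamma$ acts on $\Psi$.
The action is continuous because finitely many dominant weights generate $\X$.

For $\sigma\in\Gamma_\lambda$ and $g\in\bG_\lambda(E_\lambda)$ we have $\sigma(\chi_\mu(g))=\chi_{\sigma\mu}(g)$, where $\sigma\mu$ refers to the natural action on $\Psi(\bG_\lambda)$.
Taking $g=\rho_\lambda(\Fr_x)$ shows that this action is the restriction of the action of $\Gamma$. This is condition (a).
The character of $V_\lambda$ corresponds to the common $E$-valued trace function of $\rho_\bullet$.
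The character of $\fg_\lambda$ is determined by $\Psi$.
\end{proof}

\subsection{Residual irreducibility}
Let $d=\dim\fg_\lambda$, and let $s$ be the number of simple ideals of $\fg_\lambda\otimes\overline E_\lambda$. Both depend only on $\Psi$.
The \emph{reduction} of a $\lambda$-adic representation of a compact group is obtained by tensoring a stable lattice with an algebraic closure $\overline k_\lambda$ of the residue field.
By the Brauer-Nesbitt theorem, its composition factors do not depend on the lattice.

\begin{quoted}[Deligne {\cite[3.5.3]{De80}, \cite[Thm. 9.2.6]{KS99}}]\label{equi}
Consider a $\overline\Q_\ell$-representation of $\pi_1(X)$ that is pure of weight $0$,
and suppose that the images of $\pi_1^{\geo}(X)$ and $\pi_1(X)$ have the same Zariski closure $\bH$.
Identify $\overline\Q_\ell$ with $\C$, and let $K$ be a maximal compact subgroup of $\bH(\C)$.
Then the semisimple parts of the $\Fr_x$, for $x\in X(\F_{q^m})$, define conjugacy classes of $K$ that become equidistributed for Haar measure as $m\to\infty$.
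\end{quoted}

\begin{prop}\label{residual}
For almost all $\lambda$, the reduction of $\fg_\lambda$ has at most $s$ composition factors as a representation of $\pi_1(X)$.
\end{prop}

\begin{proof}
We may assume $d>0$. Replace $\F_q$ by its extension of degree $d!$.
This does not change the connected groups $\bG_\lambda$, and it cannot decrease the number of composition factors.
It makes every composition factor irreducible under $\pi_1^{\geo}(X)$.
Indeed, $\pi_1(X)/\pi_1^{\geo}(X)$ is procyclic, so by Clifford theory each of the original factors restricts to a sum of at most $d$ pairwise non-isomorphic irreducible representations of $\pi_1^{\geo}(X)$.
The $d!$-th power of Frobenius preserves each summand.

\smallskip
\emph{Step 1: equidistribution.}
Let $f$ be the common trace function of the $\fg_\lambda$.
The eigenvalues $a_1(x),\dots,a_d(x)\in\overline E$ of $\Fr_x$ on $\fg_\lambda$ do not depend on $\lambda$, since their power sums are values of $f$.
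They have absolute value $1$, since $\fg_\lambda$ is a subquotient of $V_\lambda\otimes V_\lambda^\vee$.

The Zariski closure of the image of $\pi_1^{\geo}(X)$ in $\bG_{\lambda_0}^{\ad}$ is normal with commutative quotient, so it is the whole group.
Thus Theorem \ref{equi} applies to $\fg_{\lambda_0}$, with $\overline E_{\lambda_0}$ identified with $\C$ over $\overline E$.
The $s$ simple ideals are pairwise non-isomorphic irreducible representations, and $|X(\F_{q^m})|\sim q^m$. Hence
\begin{equation}\label{norm}
\lim_{m\to\infty}q^{-m}\sum_{x\in X(\F_{q^m})}|f(x)|^2=s.
\end{equation}
A neighborhood of the identity has positive Haar measure, so also
\begin{equation}\label{near}
\liminf_{m\to\infty}\ q^{-m}\,\bigl|\{x\in X(\F_{q^m}):\operatorname{Re}a_k(x)>1/2\text{ for all }k\}\bigr|>0.
\end{equation}

\smallskip
\emph{Step 2: the trace formula.}
Suppose that for infinitely many $\lambda$ the reduction of $\fg_\lambda$ has exactly $r$ composition factors $M_{1,\lambda},\dots,M_{r,\lambda}$.
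Since $r\leq d$, it suffices to show that any such $r$ satisfies $r\leq s$.

Let $M$ be a $\overline k_\lambda$-representation of $\pi_1(X)$, and let $\chi_c(M)$ be its Euler characteristic.
As $X$ is an affine curve, $H^0_c(M)=0$ and $H^2_c(M)$ is a Tate twist of the $\pi_1^{\geo}(X)$-coinvariants of $M$.
The additive function $\varepsilon(M)=\dim M-\chi_c(M)$ therefore satisfies $\varepsilon(M)\geq\dim H^1_c(M)\geq0$.
In particular, it does not increase on passing to a subquotient.
Reduction preserves Euler characteristics, so
$$\dim H^1_c(M_{i,\lambda}\otimes M_{j,\lambda}^\vee)\leq N:=d^2-\chi_c(\fg_\lambda\otimes\fg_\lambda^\vee).$$
The integer $N$ does not depend on $\lambda$, because $-\chi_c$ is the degree of the $L$-function.
Moreover $\dim H^2_c(M_{i,\lambda}\otimes M_{j,\lambda}^\vee)\leq1$ by Schur's lemma.
The trace formula for torsion coefficients \cite[Rapport, Thm. 4.10]{De77} now gives, for all $m\geq1$,
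\begin{equation}\label{modtrace}
\sum_{x\in X(\F_{q^m})}\tr(\Fr_x|M_{i,\lambda})\,\tr(\Fr_x^{-1}|M_{j,\lambda})=\beta^m-\sum_{k=1}^N\gamma_k^m.
\end{equation}
Here $\beta,\gamma_k\in\overline k_\lambda$ may be zero, and they depend on $i,j,\lambda$ but not on $m$.

\smallskip
\emph{Step 3: passage to $\C$.}
Take the ultraproduct of the fields $\overline k_\lambda$ along a non-principal ultrafilter on our infinite set of places.
An algebraic number is integral at almost all $\lambda$, so reduction embeds $\overline E$ in this field.
The field has at most the cardinality of $\C$, so we can embed it in $\C$ over $\overline E$.
Let $f_i(x)\in\C$ be the image of $(\tr(\Fr_x|M_{i,\lambda}))_\lambda$.

Fix $x$. For each $\lambda$, the reductions of $a_1(x),\dots,a_d(x)$ are distributed among the $M_{i,\lambda}$ in one of finitely many ways,
and the ultrafilter selects one of these ways.
So there is a partition of $\{1,\dots,d\}$ into non-empty sets $J_1(x),\dots,J_r(x)$ with
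$$f_i(x)=\sum_{k\in J_i(x)}a_k(x).$$
In particular $f=f_1+\dots+f_r$ and $|f_i|\leq d$.
Likewise $(\tr(\Fr_x^{-1}|M_{j,\lambda}))_\lambda$ has image $\sum_{k\in J_j(x)}a_k(x)^{-1}=\overline{f_j(x)}$.
Since $N$ is independent of $\lambda$, the identities \eqref{modtrace} pass to the ultraproduct.
For each $i,j$ we obtain complex numbers $\beta,\gamma_1,\dots,\gamma_N$ such that
\begin{equation}\label{trace}
\sum_{x\in X(\F_{q^m})}f_i(x)\overline{f_j(x)}=\beta^m-\sum_{k=1}^N\gamma_k^m\qquad\text{for all }m\geq1.
\end{equation}

\smallskip
\emph{Step 4: integrality and positivity.}
For $g,h$ in the span of the $f_i$, put
$$\langle g,h\rangle=\lim_{t\to1^-}(1-t)\sum_{m\geq1}(t/q)^m\sum_{x\in X(\F_{q^m})}g(x)\overline{h(x)}.$$
The series converges for $|t|<1$ because $g$ and $h$ are bounded.
For $(g,h)=(f_i,f_j)$, by \eqref{trace}, its sum is the rational function
$$\frac{\beta t}{q-\beta t}-\sum_{k=1}^N\frac{\gamma_k t}{q-\gamma_k t}.$$
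So the limit exists. The first term contributes $1$ if $\beta=q$, each $\gamma_k$ equal to $q$ contributes $-1$, and nothing else contributes.
Thus \emph{$\langle f_i,f_j\rangle$ is an integer, and it is at most $1$}.

At the points counted in \eqref{near} we have $\operatorname{Re}(f_i+f_j)>1$.
Hence $\langle f_i+f_j,f_i+f_j\rangle>0$ for all $i,j$.
Taking $i=j$ gives $\langle f_i,f_i\rangle=1$.
For $i\neq j$ we then get $2+2\langle f_i,f_j\rangle>0$, so the integer $\langle f_i,f_j\rangle$ is non-negative.
By \eqref{norm},
\[
s=\langle f,f\rangle=\sum_{i,j}\langle f_i,f_j\rangle\geq r.\qedhere
\]
\end{proof}

\subsection{Quasi-splitness}

\begin{lemma}\label{local}
Let $\bH$ be an adjoint semisimple group over a finite extension $F$ of $\Q_\ell$.
Suppose that $\bH$ splits over a finite unramified extension $L$, and that it has $s$ simple factors over $L$.
Let $K\subset\bH(F)$ be a compact subgroup under which the reduction of $\fh=\Lie\bH$ has at most $s$ composition factors.
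Then $K$ lies in a hyperspecial subgroup, and $\bH$ is quasi-split.
\end{lemma}

\begin{proof}
The compact group $K$ fixes a point $y$ of the building of $\bH$ over $F$, which is contained in the building over $L$ \cite[\S2]{Ti79}.
Choose a split maximal torus $\bT$ over $L$ whose apartment contains $y$.
A Chevalley system of root vectors $(e_\alpha)$ identifies this apartment with $\X_*(\bT)\otimes\R$.
Let $\cO$ be the ring of integers of $L$, let $\varpi$ be a uniformizer, and put $\ft=\X_*(\bT)\otimes\cO$. The lattices
$$\Lambda=\ft\oplus\bigoplus_\alpha\varpi^{\lceil-\alpha(y)\rceil}\cO e_\alpha
\qquad\text{and}\qquad
\Lambda^+=\varpi\ft\oplus\bigoplus_\alpha\varpi^{\lfloor-\alpha(y)\rfloor+1}\cO e_\alpha$$
in $\fh\otimes L$ are the Moy-Prasad lattices of depths $0$ and $0+$ at $y$ \cite[\S3]{MP94}.
They depend only on $y$, so they are stable under $K$. Clearly $\Lambda\supset\Lambda^+\supset\varpi\Lambda$.

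Each of the $s$ simple ideals of $\fh\otimes L$ contributes a non-zero $K$-stable direct summand to $\Lambda/\Lambda^+$.
This quotient of $\Lambda/\varpi\Lambda$ therefore already accounts for $s$ composition factors, and so $\Lambda^+=\varpi\Lambda$.
Comparing exponents, we find that $\alpha(y)\in\Z$ for every root $\alpha$.

This says that $y$ is hyperspecial. Its stabilizer is then the group of integral points of a reductive model of $\bH$ over the integers of $F$ \cite[\S\S1.10.2, 3.8.1]{Ti79}.
The special fiber of this model has a Borel subgroup by Lang's theorem.
It lifts by Hensel's lemma, because the scheme of Borel subgroups is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By Lemma \ref{curve} and Proposition \ref{datum}, we may assume that the $\bG_\lambda$ are connected and satisfy condition (a) of the main theorem.

The action of $\Gamma$ on $\Psi$ factors through a finite quotient, so inertia at $\lambda$ acts trivially for almost all $\lambda$.
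Over the maximal unramified extension of $E_\lambda$, which is a field of dimension at most one, every connected reductive group is quasi-split \cite[Cor. 10.2]{St65}.
So almost all $\bG_\lambda$ split over an unramified extension.
By Proposition \ref{residual}, Lemma \ref{local} applies to the image of $\pi_1(X)$ in $\bG_\lambda^{\ad}(E_\lambda)$ for almost all $\lambda$.
Thus $\bG_\lambda^{\ad}$, and hence $\bG_\lambda$, is quasi-split for these $\lambda$.
This is condition (b), and the main theorem gives (i).

Suppose that one $V_\lambda$ is absolutely irreducible.
By Proposition \ref{datum}, all the $V_\lambda$ then have the same irreducible character $\chi_\mu$, and $\mu$ is fixed by $\Gamma$.
The second part of the main theorem gives (ii).\qed

\subsection{Final remarks}
\begin{enumerate}[(1)]
\item Condition (b) of the main theorem cannot be omitted, even when there is a common maximal torus.
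Take $E=\Q$ and $\bG_\ell=\SO(x^2+y^2+\ell z^2)\subset\GL_{3,\Q_\ell}$.
All these groups contain $\bT=\SO(x^2+y^2)$ and have the same roots with respect to it.
But $\bG_\ell$ is anisotropic whenever $\ell\equiv3\pmod4$, whereas a reductive $\Q$-group is quasi-split at almost all primes.
So there is no common $\Q$-form.
\item The torus $\bT$ in (1) is anisotropic over $\R$, and rescaling $z$ by $\sqrt\ell$ commutes with $\bT$.
So this family satisfies hypotheses (a)--(d) of Main theorem II in the arXiv version of \cite{Hu25}, and that statement needs an additional hypothesis.
It plays no part in Theorem \ref{thm1}.
We make no claim about the crystalline and characteristic zero results derived from it.
\end{enumerate}

\begin{thebibliography}{BGP19}

\bibitem[BGP19]{BGP19} G. B\"ockle, W. Gajda, S. Petersen, \emph{On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1901.03654.

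\bibitem[BH78]{BH78} A. Borel, G. Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. 298 (1978).

\bibitem[Bo98]{Bo98} M. Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. 132 (1998), no. 626.

\bibitem[Ca]{Ca} A. Cadoret, \emph{Ultraproduct Weil II for curves and $\Z_\ell$-compagnons}, preprint.

\bibitem[CHT17]{CHT17} A. Cadoret, C. Y. Hui, A. Tamagawa, \emph{Geometric monodromy -- semisimplicity and maximality}, Ann. of Math. 186 (2017).

\bibitem[Ch04]{Ch04} C. Chin, \emph{Independence of $\ell$ of monodromy groups}, J. Amer. Math. Soc. 17 (2004).

\bibitem[De77]{De77} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[De80]{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[De82]{De82} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

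\bibitem[Dr18]{Dr18} V. Drinfeld, \emph{On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field}, Adv. Math. 327 (2018); arXiv:1509.06059.

\bibitem[Ga07]{Ga07} D. Gaitsgory, \emph{On de Jong's conjecture}, Israel J. Math. 157 (2007).

\bibitem[Hu25]{Hu25} C. Y. Hui, \emph{On the rationality of algebraic monodromy groups of compatible systems}, J. Eur. Math. Soc. 27 (2025); arXiv:1805.08383.

\bibitem[Jo83]{Jo83} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[KS99]{KS99} N. Katz, P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[KLV14]{KLV14} D. Kazhdan, M. Larsen, Y. Varshavsky, \emph{The Tannakian formalism and the Langlands conjectures}, Algebra Number Theory 8 (2014); arXiv:1006.3864.

\bibitem[La02]{La02} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

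\bibitem[LP90]{LP90} M. Larsen, R. Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. 102 (1990).

\bibitem[LP92]{LP92} M. Larsen, R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992).

\bibitem[MP94]{MP94} A. Moy, G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem[PR94]{PR94} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Se81]{Se81} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in \OE uvres IV, Springer, 2000.

\bibitem[Se89]{Se89} J.-P. Serre, \emph{Lectures on the Mordell-Weil theorem}, Vieweg, 1989.

\bibitem[Sp98]{Sp98} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem[St65]{St65} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

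\bibitem[Ta66]{Ta66} J. Tate, \emph{The cohomology groups of tori in finite Galois extensions of number fields}, Nagoya Math. J. 27 (1966).

\bibitem[Ti71]{Ti71} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971).

\bibitem[Ti79]{Ti79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

\end{thebibliography}

\end{document}
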